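\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\prox}{\mathbf{prox}}
\newcommand{\Fix}{\mathbf{Fix}\,}
\newcommand{\Gap}{\mathrm{Gap}}

\title{Exact Decentralized Consensus Optimization\\ under Arbitrary Asynchrony and Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a decentralized algorithm for convex composite consensus optimization that converges to an exact solution under total asynchrony. Agents may be activated in any order, and messages may be delayed without bound, reordered or lost. No agent waits, and the step sizes are fixed, local and independent of the delays. This removes the delay bound, the random activation and the independence hypothesis from the theorem of Wu, Yuan, Ling, Yin and Sayed. We also show that their own algorithm can diverge without the last two, whatever its relaxation parameter.

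An accelerated variant satisfies an error bound in elapsed time that charges each agent and each link only for its own delay. It needs no knowledge of the delays, and it survives permanent link failures if the delays stay bounded on some spanning tree. For Lipschitz objectives and known latencies, its communication term is optimal among span algorithms on every network, up to a factor $O(\log n)$.
\end{abstract}

\section{Introduction and Related Work}

We study $n\ge2$ agents, linked by a connected undirected graph, whose common task is
\begin{equation}\label{prob}
\operatorname*{minimize}_{x\in\RR^p}\quad F(x):=\sum_{i=1}^n f_i(x),\qquad f_i=s_i+r_i .
\end{equation}
Only agent $i$ has access to the smooth convex function $s_i$ and to the convex function $r_i$, which may be nonsmooth or the indicator of a constraint set.

Wu, Yuan, Ling, Yin and Sayed \cite{wu} proposed a primal-dual method for \eqref{prob} in which agents compute with outdated information. Their main theorem gives almost sure convergence under three hypotheses:
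\begin{enumerate}
\item[(H1)] all delays are at most $\tau$;
\item[(H2)] the activated agents are drawn independently, with fixed probabilities $q_i>0$;
\item[(H3)] the activated agent is independent of the delayed variables that it reads.
\end{enumerate}
Agent $i$ must use the relaxation parameter $\eta/(nq_i)$ with $\eta<nq_{\min}/(2\tau\sqrt{\kappa q_{\min}}+\kappa)$, where $\kappa$ is a condition number of the network. Their extensions to unbounded delays keep (H2), (H3) and delay-dependent parameters. They point out that (H3) is not always practical. Indeed, it fails in the ordinary situation where an agent knows its own variables but has only old copies of those of its neighbors.

In this paper we drop all three hypotheses and keep the whole problem class. We then ask how small the error can be after a given amount of time.

\subsection{Relationship to certain synchronous algorithms}

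The method of \cite{wu} is an asynchronous form of PG-EXTRA \cite{pgextra}. Ours starts from an edge-based Peaceman--Rachford iteration with the smooth term linearized. For $s_i=0$ this is the relaxed ADMM that \cite{bastianello} analyzes under random activations and random losses.

Any synchronous method tolerates arbitrary delays if its agents wait for each other \cite{awerbuch}, but it then runs at the pace of the slowest link. Convergence alone therefore does not show that asynchrony helps. For this reason we also prove bounds in elapsed time that a method which waits for all links cannot achieve.

\subsection{Related decentralized algorithms under different settings}

The analysis in \cite{wu} builds on ARock \cite{arock,hannah}. Bounded delays and independent activation are still assumed in recent applications of this approach \cite{zhang}. Deterministic results with bounded delays and delay-dependent step sizes are known when all agents share the nonsmooth term \cite{tian}, and under strong convexity assumptions \cite{latafat}. Asynchronous projective splitting \cite{combettes} allows private nonsmooth terms and bounded delays, but each of its iterations has a global coordination step.

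Step sizes that ignore the delays are available for master-worker networks with a common regularizer \cite{mishchenko}. On general graphs, the closest result is that of X.~Wu, Liu, Magn\'usson and Johansson \cite{xwu}. Their asynchronous Prox-DGD converges under total asynchrony for strongly convex functions, and under bounded delays for convex ones. Its limit, however, solves a penalized problem and not \eqref{prob}. Table~\ref{tab} compares these results.

Even, Hendrikx and Massouli\'e \cite{even} obtained rates governed by local delays and not by the largest one. They assume smooth strongly convex functions, Poisson activations and known delay bounds. Optimal time complexities for smooth stochastic problems are studied in \cite{tyurin}.

\begin{table}[t]
\caption{Asynchronous methods for consensus optimization}\label{tab}
\centering\footnotesize
\begin{tabular}{|l|c|c|c|c|c|}\hline
Method & Nonsmooth term & Activation & Delays & Delay-free parameters & Exact\\\hline
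Primal-dual \cite{wu} & private & (H2), (H3) & bounded or unbounded & no & yes\\
ASY-DSCA \cite{tian} & common & bounded gaps & bounded & no & yes\\
Projective splitting \cite{combettes} & private & bounded gaps, coordinator & bounded & yes & yes\\
Prox-DGD \cite{xwu} (strongly convex) & private & arbitrary & arbitrary & yes & no\\
Algorithm~\ref{alg1} & private & arbitrary & arbitrary & yes & yes\\\hline
\end{tabular}
\end{table}

Several of our tools are borrowed. Exchanging reflected variables so that a delayed link creates no energy is the scattering transformation of teleoperation \cite{anderson}, where buffers are also used against varying delays \cite{berestesky}. Hatanaka, Chopra, Ishizaki and Li \cite{hatanaka} applied this transformation to distributed optimization in continuous time, with constant delays and differentiable costs. Weighted packets come from push-sum \cite{kempe}, and running sums from \cite{hadjicostis}. One of our weight rules resembles the step-size budgets of \cite{adaptive}, and the other is Lamport's logical clock \cite{lamport}. The acceleration is the usual averaging scheme, as in \cite{ouyang}.

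\subsection{Contributions}

\begin{enumerate}
\item Algorithm~\ref{alg1} converges to a solution of \eqref{prob} on every schedule in which all agents and links keep working (Theorem~\ref{thm1}). The rate is linear under an error bound (Theorem~\ref{thm2}). To our knowledge, it is the first method without waiting or coordination that is exact under total asynchrony for this problem class.
\item Algorithm~\ref{alg2} has an explicit error bound in terms of the delays that actually occur (Theorem~\ref{thm3}). It never slows down for a late neighbor, and links that are not needed may fail.
\item For $G$-Lipschitz functions and initial distance $R$, the least error that span algorithms can guarantee at time $T$ is $GR\Sigma/T$, up to a factor $O(\log n)$, when communication is the bottleneck. Here $\Sigma$ is the total latency from all agents to a best-placed agent (Theorem~\ref{thm4}).
\item A change of algorithm is necessary. The method of \cite{wu} can diverge with two alternating agents and delays of at most one iteration (Proposition~\ref{prop}).
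\end{enumerate}
One feature of \cite{wu} is not kept. Our proximal step sizes in Algorithm~\ref{alg1} are constant, but the weight given to each update varies. It is computed from local counters.

\subsection{Notation}

The graph has $m$ edges and diameter $d$. The set $\cN_i$ consists of agent $i$ and its neighbors, and $\cN_i^\circ=\cN_i\setminus\{i\}$. A \emph{slot} is an ordered pair $(i,j)$ with $j\in\cN_i$. It is the place where agent $i$ keeps what it receives from $j$. There are $M=n+2m$ slots. A superscript $k$ denotes the value of a variable just before iteration $k$.

\section{Algorithm Development}

\subsection{Problem formulation}

A \emph{flow} is a family of vectors $y_{ij}=-y_{ji}\in\RR^p$ indexed by ordered pairs of neighbors. We write $y_i=\sum_{j\in\cN_i^\circ}y_{ij}$. These vectors sum to zero. Conversely, any $n$ vectors with zero sum arise in this way from a flow on any prescribed spanning tree. We call $(x^*,y^*)$ a \emph{KKT pair} if $y_i^*\in\partial f_i(x^*)$ for all $i$. In that case $x^*$ solves \eqref{prob}.

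\begin{assumption}\label{as1}
Each $r_i$ is closed, proper and convex. Each $s_i$ is convex with an $L_i$-Lipschitz gradient. A KKT pair exists.
\end{assumption}

This assumption is in force throughout. The convergence theorem of \cite{wu} needs a KKT pair as well.

In one \emph{activation}, an agent reads its inbox, computes and sends. Messages that arrive in the meantime stay in the inbox. We may therefore treat activations as instantaneous, count computing time as part of the message delay, and number the activations $k=0,1,\dots$ by their starting times. The agents do not know $k$. We use the two standard regimes of \cite{bertsekas}.

\begin{assumption}[Total asynchrony]\label{as2}
Every agent is activated infinitely often. On every edge, in each direction, messages from infinitely many activations arrive.
\end{assumption}

\begin{assumption}[Partial asynchrony]\label{as3}
There is an integer $\tau$, unknown to the agents, such that every agent is activated in any $\tau$ consecutive iterations. Moreover, the agent activated at iteration $k$ has, from each neighbor, a message at least as recent as the last one that this neighbor sent before iteration $k-\tau$.
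\end{assumption}

Hypotheses (H1) and (H2) imply Assumption~\ref{as2} almost surely. To state rates, we cut a schedule into consecutive \emph{rounds}. A round ends as soon as every agent has had an activation in it with, from each neighbor, a message at least as recent as the last one that this neighbor sent before the round began. Under Assumption~\ref{as2}, every round is finite.

\subsection{Synchronous algorithm}

Choose positive constants $c_{ij}=c_{ji}$ on the slots, with $c_{ii}\ge L_i/2$, and put $\alpha_i=1/\sum_{j\in\cN_i}c_{ij}$. For an array $A=(a_{ij})$ with one vector per slot, define
\begin{align}
X_i(A)&=\prox_{\alpha_ir_i}\Big(\alpha_i\sum_{j\in\cN_i}c_{ij}a_{ij}-\alpha_i\nabla s_i(a_{ii})\Big),\label{X}\\
(\cT A)_{ii}&=X_i(A),\qquad (\cT A)_{ji}=2X_i(A)-a_{ij}\quad(j\in\cN_i^\circ).\label{T}
\end{align}
Agent $i$ computes the entries $(\cT A)_{ji}$, $j\in\cN_i$, from its own slots. A synchronous method would repeatedly average $A$ with $\cT A$. If $c_{ij}$ is the mixing weight $w_{ij}$ of \cite{wu} for $j\ne i$, we allow every $\alpha_i\le1/(L_i/2+1-w_{ii})$, which includes the local step sizes proposed there.

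\subsection{Asynchronous algorithm}

Each slot now holds a \emph{reservoir} with a value $a_{ij}$ and a weight $\nu_{ij}$. An agent takes the same weight $\theta$ from each of its reservoirs and attaches it to each outgoing value, forming a \emph{packet}. Weight thus circulates on an edge and is never used twice. The counter $t_i$ is the total weight that agent $i$ has spent, and $\hat t_{ij}$ is the total weight merged into slot $(i,j)$.

\begin{algorithm}[h]
\caption{Asynchronous algorithm, agent $i$}\label{alg1}
Start with arbitrary $a_{ij}$, and with $\nu_{ij}=2$ and $t_i=\hat t_{ij}=0$. At each activation:
\begin{enumerate}
\item For each $j\in\cN_i$, merge the newly arrived packets $(\theta_l,b_l)$, if any:
\[
a_{ij}\leftarrow\frac{\nu_{ij}a_{ij}+\sum_l\theta_lb_l}{\nu_{ij}+\sum_l\theta_l}.
\]
Then add $\sum_l\theta_l$ to $\nu_{ij}$ and to $\hat t_{ij}$.
\item Compute $x_i=X_i(A)$.
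\item Choose $\theta$ by the cautious rule or the bold rule. Subtract $\theta$ from every $\nu_{ij}$, $j\in\cN_i$, and add it to $t_i$.
\item Send the packet $(\theta,(\cT A)_{ji})$ to each $j\in\cN_i$. The packet for $j=i$ is merged at the next activation of $i$.
\end{enumerate}
\end{algorithm}

All agents use the same one of the following two rules.
\begin{itemize}
\item \emph{Cautious rule:} $\theta=\frac12\min_{j\in\cN_i}(\nu_{ij}-1)$.
\item \emph{Bold rule:} $\theta=1+\max_{j\in\cN_i}\hat t_{ij}-t_i$. Before the subtraction, every $\nu_{ij}<\theta+1$ is raised to $\theta+2$, with $a_{ij}$ unchanged.
\end{itemize}
At Step 3 we have $\hat t_{ii}=t_i$. The cautious rule gives $0<\theta\le\frac12$, and its weights shrink while a neighbor is silent. The bold rule always gives $\theta\ge1$. In both cases
\begin{equation}\label{nu}
\nu_{ij}=N_{ij}+\hat t_{ij}-t_i\ge1,
\end{equation}
where $N_{ij}$ is $2$ plus the total amount by which $\nu_{ij}$ has been raised.

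To cope with losses, a sender transmits the running totals $(\sum\theta,\sum\theta b)$ of its packets on the link. The receiver keeps the message with the largest first component and subtracts the totals it has already merged. Each message therefore delivers all earlier packets as well. We call a packet \emph{in transit} until it is merged. An activation costs one gradient, one proximal map and $O(|\cN_i|)$ vector operations, and a message is one vector and one scalar.

\subsection{Accelerated asynchronous algorithm}

In the second algorithm, an agent's weights are set by its own clock. The agents share a horizon $T>0$. At successive activations, agent $i$ obtains positive, strictly increasing clock readings $u$, truncated at $T$. We assume that it reaches $T$ after finitely many activations. From then on it only repeats its last messages. No relation between the clocks is assumed.

Reservoirs and packets are now triples $(\mu,\nu,\psi)\in\RR\times\RR\times\RR^p$, and merging is addition. Running totals are used as before. A reservoir that runs short is topped up. The $l$th \emph{top-up} of slot $(i,j)$ is
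\begin{equation}\label{top}
T\,\big(\gamma_{ijl},\;2^l,\;\gamma_{ijl}\,x_i^0\big),\qquad l=1,2,\dots,
\end{equation}
where $x_i^0$ is the starting point and the $\gamma_{ijl}>0$ are arbitrary parameters.

\begin{algorithm}[h]
\caption{Accelerated asynchronous algorithm, agent $i$}\label{alg2}
Start with zero reservoirs for $j\in\cN_i^\circ$, and with $t_i=C_i=0$ and $z_i=\bar x_i=x_i^0$. At an activation with reading $u$, put $t^+=u^2$ and $\theta=t^+-t_i$. Then:
\begin{enumerate}
\item For each $j\in\cN_i^\circ$, merge the new packets, and add top-ups as long as $\nu_{ij}<\theta$. Set $c_{ij}=\mu_{ij}/\nu_{ij}$ and $a_{ij}=\psi_{ij}/\mu_{ij}$.
\item If $C^+:=L_i\theta^2/t^+>C_i$, set $z_i\leftarrow x_i^0+(C_i/C^+)(z_i-x_i^0)$ and then $C_i\leftarrow C^+$.
\item With $\underline x=(t_i\bar x_i+\theta z_i)/t^+$, compute the proximal step
\[
x_i=\arg\min_x\ r_i(x)+\langle\nabla s_i(\underline x),x\rangle+\frac{C_i}{2\theta}\|x-z_i\|^2+\sum_{j\in\cN_i^\circ}\frac{c_{ij}}2\|x-a_{ij}\|^2 .
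\]
\item For each $j\in\cN_i^\circ$, subtract $\theta(c_{ij},1,c_{ij}a_{ij})$ from the reservoir and send $\theta(c_{ij},1,c_{ij}(2x_i-a_{ij}))$ to $j$.
\item Set $\bar x_i\leftarrow(t_i\bar x_i+\theta x_i)/t^+$, $z_i\leftarrow x_i$ and $t_i\leftarrow t^+$.
\end{enumerate}
The output is the final $\bar x_i$.
\end{algorithm}

\section{Convergence Analysis}

\subsection{Preliminaries}

Put $\omega_{ii}=c_{ii}/2$ and $\omega_{ij}=c_{ij}/4$ for $j\neq i$, and let $\|A\|_\omega^2=\sum_{(i,j)}\omega_{ij}\|a_{ij}\|^2$. The first lemma says that $\cT$ is nonexpansive agent by agent.

\begin{lemma}\label{lem1}
For all arrays $A,A'$ and every $i$,
\begin{equation}\label{local}
\sum_{j\in\cN_i}\omega_{ij}\|(\cT A-\cT A')_{ji}\|^2\le\sum_{j\in\cN_i}\omega_{ij}\|a_{ij}-a'_{ij}\|^2 .
\end{equation}
The fixed points of $\cT$ are the arrays with $a_{ii}=x^*$ and $a_{ij}=x^*+y_{ij}^*/c_{ij}$ for $j\ne i$, where $(x^*,y^*)$ is a KKT pair. At such an array, $X_i(A)=x^*$ for all $i$.
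\end{lemma}

\begin{proof}
The point $x=X_i(A)$ is characterized by
\begin{equation}\label{opt}
v:=\sum_{j\in\cN_i}c_{ij}(a_{ij}-x)-\nabla s_i(a_{ii})\in\partial r_i(x).
\end{equation}
Let $\delta$ denote the difference between the quantities for $A$ and for $A'$, and let $g=\nabla s_i(a_{ii})$. Expanding the squares, the left side of \eqref{local} minus the right side equals
\[
\sum_{j\in\cN_i}c_{ij}\langle\delta x,\delta x-\delta a_{ij}\rangle-\frac{c_{ii}}2\|\delta x-\delta a_{ii}\|^2
=-\langle\delta x,\delta v+\delta g\rangle-\frac{c_{ii}}2\|\delta x-\delta a_{ii}\|^2 .
\]
Monotonicity gives $\langle\delta x,\delta v\rangle\ge0$. Cocoercivity, $L_i\langle\delta a_{ii},\delta g\rangle\ge\|\delta g\|^2$, and Young's inequality give $\langle\delta x,\delta g\rangle\ge-\frac{L_i}4\|\delta x-\delta a_{ii}\|^2$. Since $c_{ii}\ge L_i/2$, \eqref{local} follows.

At a fixed point, $a_{ii}=X_i(A)$ and $2X_i(A)=a_{ij}+a_{ji}=2X_j(A)$ for neighbors $i,j$. So all $X_i(A)$ equal one point $x^*$, and $y^*_{ij}=c_{ij}(a_{ij}-x^*)$ is a flow. By \eqref{opt}, $y_i^*\in\partial f_i(x^*)$. The converse follows by substituting in \eqref{opt} and \eqref{T}.
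\end{proof}

\subsection{Convergence of Algorithm~\ref{alg1}}

In this subsection we assume either the cautious rule with Assumption~\ref{as2}, or the bold rule with Assumption~\ref{as3}.

\subsubsection{The weights}

\begin{lemma}\label{lem2}
Weights are raised only finitely often, and $t_i\to\infty$ for all $i$. Under the cautious rule, $\min_it_i\ge K/2$ after $K$ rounds.
\end{lemma}

\begin{proof}
The cautious rule never raises a weight. Let $t=\min_it_i$ at the start of a round. Each agent $i$ has an activation in the round at which $\hat t_{ij}\ge t$ for all $j\in\cN_i$. By \eqref{nu}, its counter then becomes at least $t_i+\frac12(1+t-t_i)\ge t+\frac12$.

Under the bold rule $\theta\ge1$, so $t_i\to\infty$. Let $\Lambda^k=\max_it_i^k$, with all counters equal to zero for $k\le0$. Then $\Lambda^{k+1}\le\Lambda^k+1$. Assumption~\ref{as3} gives $t_i^{k+2\tau}\ge t_j^k$ for neighbors $i,j$, and hence $t_j^k\ge\Lambda^{k-2d\tau}$ for all $j$. If agent $i$ is activated at iteration $k$, then after merging
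\[
t_i^{k+1}-\hat t_{ij}\le\Lambda^{k+1}-\Lambda^{k-\tau-2d\tau}\le(2d+1)\tau+1 .
\]
By \eqref{nu}, a raise occurs only if $N_{ij}<t_i^{k+1}-\hat t_{ij}+1$, and it increases $N_{ij}$ by more than $1$. So there are finitely many raises.
\end{proof}

Let $k_0$ be the first iteration from which on there are no raises, and let $B$ be the largest final $N_{ij}$. For the cautious rule, $k_0=0$ and $B=2$. By \eqref{nu}, $t_i-B\le\hat t_{ij}\le t_j$ for every slot. This has three consequences for $k\ge k_0$.
\begin{itemize}
\item The counters of neighbors differ by at most $B$, and any two counters by at most $dB$.
\item The weight $\nu_{ij}$, and the weight $t_j-\hat t_{ij}$ in transit to slot $(i,j)$, are each at most $2B$.
\item Every $\theta$ is at most $B$, because $\nu_{ii}=N_{ii}$ at the start of Step 3.
\end{itemize}

\subsubsection{The energy}

For $A^*\in\Fix\cT$, define
\[
E^k(A^*)=\sum_{(i,j)}\omega_{ij}\Big(\nu_{ij}^k\|a_{ij}^k-a_{ij}^*\|^2+\sum_{(\theta,b)}\theta\|b-a_{ij}^*\|^2\Big),
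\]
where the inner sum runs over the packets in transit to slot $(i,j)$ before iteration $k$. By \eqref{nu}, $E^k(A^*)\ge\|A^k-A^*\|_\omega^2$. If agent $i$ is activated at iteration $k$ and merges the packets $(\theta_l,b_l)$ into slot $(i,j)$, put
\[
\Delta^k=\sum_{j\in\cN_i}\omega_{ij}\sum_l\theta_l\|b_l-a_{ij}^{k+1}\|^2 .
\]
Note that Steps 2 and 4 of iteration $k$ use the array $A^{k+1}$.

\begin{lemma}[Fundamental inequality]\label{lem3}
For all $k\ge k_0$ and $A^*\in\Fix\cT$, we have $E^{k+1}(A^*)\le E^k(A^*)-\Delta^k$.
\end{lemma}

\begin{proof}
Suppose that packets $(\theta_l,b_l)$ are merged into a reservoir $(\nu,a)$, with new value $a^+$. The variance identity gives
\[
\nu\|a-a^*\|^2+\sum_l\theta_l\|b_l-a^*\|^2=\Big(\nu+\sum_l\theta_l\Big)\|a^+-a^*\|^2+\nu\|a-a^+\|^2+\sum_l\theta_l\|b_l-a^+\|^2 .
\]
So Step 1 lowers the energy by at least $\Delta^k$. Steps 3 and 4 change it by $\theta$ times the left side minus the right side of \eqref{local}, with $A=A^{k+1}$ and $A'=A^*$. This change is not positive.
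\end{proof}

\subsubsection{Convergence analysis}

We cut the iterations into windows according to the counters. Given $k_q$, let $k_{q+1}$ be the first $k$ with $\min_it_i^k\ge\max_it_i^{k_q}+B+1$. It is finite by Lemma~\ref{lem2}. Put
\[
S_q=\sum_{k_q\le k<k_{q+1}}\Delta^k,\qquad W=(2d+4)B .
\]

\begin{lemma}\label{lem4}
Let $A=A^{k_q}$. For every $A^*\in\Fix\cT$,
\begin{align}
\|A-\cT A\|_\omega^2&\le9MWS_q,\label{res}\\
E^{k_{q+1}}(A^*)&\le4BM\big(\|A-A^*\|_\omega+\sqrt{WS_q}\big)^2 .\label{end}
\end{align}
\end{lemma}

\begin{proof}
Since $\theta\le B$, we have $\min_it_i^{k_{q+1}}\le\max_it_i^{k_q}+2B+1$. Hence
\begin{equation}\label{adv}
\max_it_i^{k_{q+1}}\le\min_it_i^{k_q}+2dB+2B+1 .
\end{equation}
As $\hat t_{ij}^{k_q}\ge\min_it_i^{k_q}-B$, each slot merges a total weight of at most $W$ during the window. On the other hand,
\[
\hat t_{ij}^{k_{q+1}}\ge t_i^{k_{q+1}}-B\ge t_j^{k_q}+1 .
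\]
So each slot merges a weight of at least $1$ from packets created in the window, and all packets in transit at $k_{q+1}$ were created in the window.

In a merge, $\nu(a^+-a)=\sum_l\theta_l(b_l-a^+)$ with $\nu\ge1$. We add these changes over the window and apply the Cauchy--Schwarz inequality in each slot. This gives
\begin{equation}\label{move}
\|A^k-A\|_\omega^2\le WS_q\qquad(k_q\le k\le k_{q+1}).
\end{equation}

Fix a slot $(i,j)$. The packets created and merged in the window have total weight at least $1$. One of them, with value $b=(\cT A^{k+1})_{ij}$ and merged at some iteration $k'$, therefore satisfies $\omega_{ij}\|b-a_{ij}^{k'+1}\|^2\le S_q$. By \eqref{move} and nonexpansiveness,
\[
\sqrt{\omega_{ij}}\,\|a_{ij}-(\cT A)_{ij}\|\le\sqrt{\omega_{ij}}\big(\|a_{ij}-a_{ij}^{k'+1}\|+\|a_{ij}^{k'+1}-b\|+\|b-(\cT A)_{ij}\|\big)\le3\sqrt{WS_q}.
\]
Squaring and summing over the slots gives \eqref{res}.

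Let $\varepsilon=\|A-A^*\|_\omega+\sqrt{WS_q}$. By \eqref{move}, the reservoirs contribute at most $2B\varepsilon^2$ to $E^{k_{q+1}}(A^*)$. Each packet in transit to $(i,j)$ was created in the window, so $\omega_{ij}\|b-a_{ij}^*\|^2\le\varepsilon^2$ by nonexpansiveness. The packets thus contribute at most $2BM\varepsilon^2$, and \eqref{end} follows.
\end{proof}

\begin{theorem}\label{thm1}
Let Assumption~\ref{as1} hold. Run Algorithm~\ref{alg1} with the cautious rule under Assumption~\ref{as2}, or with the bold rule under Assumption~\ref{as3}. Then $A^k$ converges to a fixed point of $\cT$, and all local variables $x_i$ converge to the same solution of \eqref{prob}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem3}, the sequence $A^k$ is bounded and $\sum_qS_q<\infty$. Let $A^\infty$ be a cluster point of $A^{k_q}$. By \eqref{res} and continuity, $A^\infty\in\Fix\cT$. By \eqref{end} with $A^*=A^\infty$, the energy $E^k(A^\infty)$ tends to zero along a subsequence. It is nonincreasing for $k\ge k_0$, so it tends to zero. Hence $A^k\to A^\infty$. Since $X_i$ is continuous, Lemma~\ref{lem1} completes the proof.
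\end{proof}

The same estimates give rates that are uniform over all schedules.

\begin{theorem}\label{thm2}
Use the cautious rule under Assumption~\ref{as2}, so that $W=4d+8$, and fix $A^*\in\Fix\cT$.
\begin{enumerate}
\item[(a)] If $Q=\lfloor K/(2W)\rfloor\ge1$, some iterate of the first $K$ rounds satisfies $\|A^k-\cT A^k\|_\omega^2\le18MW\|A^0-A^*\|_\omega^2/Q$.
\item[(b)] Suppose that on each bounded set there is a constant $\chi$ with $\operatorname{dist}_\omega(A,\Fix\cT)\le\chi\|A-\cT A\|_\omega$. Then there are $C$ and $\varrho<1$, independent of the schedule, such that $\|A^k-A^\infty\|_\omega\le C\varrho^K$ once $K$ rounds are complete.
\end{enumerate}
The hypothesis of (b) holds if all $s_i$ and $r_i$ are piecewise linear-quadratic. It also holds if all $r_i$ vanish and $F$ is strongly convex.
\end{theorem}

\begin{proof}
By \eqref{adv}, a window increases $\min_it_i$ by less than $W$. By Lemma~\ref{lem2}, the first $K$ rounds therefore contain $Q$ complete windows. Part (a) follows from \eqref{res} and $\sum_qS_q\le E^0(A^*)=2\|A^0-A^*\|_\omega^2$.

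For (b), take $\chi$ for the ball $\|A-A^*\|_\omega^2\le E^0(A^*)$, which contains all iterates. Let $e_q$ be the minimum of $E^{k_q}$ over $\Fix\cT$. Lemma~\ref{lem3} gives $S_q\le e_q-e_{q+1}$. Lemma~\ref{lem4} gives $e_{q+1}\le C_1S_q$ with $C_1=8MW(3\chi\sqrt M+1)^2$. Hence $e_{q+1}\le\frac{C_1}{1+C_1}e_q$. All iterates from $k_q$ on lie within $\sqrt{e_q}$ of the minimizing fixed point, and thus within $2\sqrt{e_q}$ of $A^\infty$. This proves (b).

For convex piecewise linear-quadratic functions, subdifferentials and proximal maps have graphs that are finite unions of polyhedra \cite[Prop.~12.30]{rockafellar}. So $I-\cT$ is piecewise affine. By Robinson's theorem \cite{robinson}, such a map satisfies the error bound whenever the residual is small enough. This implies the bound on bounded sets.

Finally, let all $r_i$ vanish and let $F$ be strongly convex. Write $\varepsilon=\|A-\cT A\|_\omega$, $x_i=X_i(A)$ and $y_{ij}=c_{ij}(a_{ij}-x_i)$. By \eqref{T} and \eqref{opt}, up to errors $O(\varepsilon)$,
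\[
a_{ii}=x_i=x_1,\qquad y_{ij}+y_{ji}=0,\qquad \sum_{j\in\cN_i^\circ}y_{ij}=\nabla s_i(x_1).
\]
Summing over $i$ gives $\nabla F(x_1)=O(\varepsilon)$, so $x_1=x^*+O(\varepsilon)$. Then $y$ solves, up to $O(\varepsilon)$, the consistent linear system that defines the optimal flows. It is therefore within $O(\varepsilon)$ of one of them, and $A$ is within $O(\varepsilon)$ of a fixed point.
\end{proof}

\subsection{Convergence of Algorithm~\ref{alg2}}

Fix a solution $x^*$ and a number $R\ge\max_i\|x_i^0-x^*\|$. For a flow $y$, put
\[
\phi_i(x)=f_i(x)-f_i(x^*)-\langle y_i,x-x^*\rangle,\qquad \Gap(y)=\sum_i\phi_i(\bar x_i),
\]
where the $\bar x_i$ are the outputs. Two quantities describe a run.
\begin{itemize}
\item $h_i$ is the largest increment of the readings of agent $i$, the first one being measured from $0$.
\item $\tau_{ij}=1+\max(u-\hat u_{ij})_+$, with the maximum over the activations of agent $i$. Here $\hat u_{ij}$ is the reading of $j$ at which the newest packet received from $j$ was created, or $0$ if there is none.
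\end{itemize}
An offset between two clocks simply counts as delay. Suppose that the clocks show elapsed time, that agent $j$ computes without pause and needs time at most $h$ per activation, and that its messages reach $i$ within time $\lambda$. Then $h_j\le h$ and $\tau_{ij}\le1+2h+\lambda$.

\begin{theorem}\label{thm3}
For every run of Algorithm~\ref{alg2} and every flow $y$,
\begin{equation}\label{main}
\Gap(y)\le\frac{2R^2}{T^2}\sum_iL_ih_i^2+\frac1{2T}\sum_i\sum_{j\in\cN_i^\circ}\ \sum_{l\ge1:\ 2^l<2\tau_{ij}}\Big(\gamma_{ijl}R^2+\frac{4^l\|y_{ij}\|^2}{\gamma_{ijl}}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Give a triple $(\mu,\nu,\psi)$ that is stored in, or in transit to, slot $(i,j)$ the energy
\[
\frac1{4\mu}\|\psi-\mu x^*-\nu y_{ij}\|^2 .
\]
The zero triple has energy $0$, and all other triples that occur have $\mu,\nu>0$. This function is convex and positively homogeneous, so merging does not increase the total. Let $E$ be the total energy of all triples plus $\sum_i\frac{C_i}2\|z_i-x^*\|^2$. Initially $E=0$.

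We first bound what Steps 1 and 2 add to $E$. The top-up \eqref{top} has energy at most $\frac T2(\gamma_{ijl}R^2+4^l\|y_{ij}\|^2/\gamma_{ijl})$. Just before it is added, $\nu_{ij}=(2^l-2)T+\hat u_{ij}^2-t_i<\theta$. Hence
\[
(2^l-2)T<u^2-\hat u_{ij}^2\le2T(\tau_{ij}-1),
\]
that is, $2^l<2\tau_{ij}$. By convexity, Step 2 adds at most $\frac12(C^+-C_i)R^2$. If $u^-$ is the previous reading, then $\theta^2/t^+=(u-u^-)^2(u+u^-)^2/u^2\le4h_i^2$. So over the whole run, Step 2 adds at most $2L_ih_i^2R^2$ for agent $i$. Altogether, the additions are at most $T^2$ times the right side of \eqref{main}.

We next show that Steps 3--5 do not increase $E+\sum_it_i\phi_i(\bar x_i)$, where terms with $t_i=0$ are read as $0$. Write $x=x_i$, $z=z_i$, $t=t_i$ and $\bar x=\bar x_i$, and let $\bar x^+$ be the new average. Put $g_j=c_{ij}(a_{ij}-x)$. By Step 3, there is $v\in\partial r_i(x)$ with
\begin{equation}\label{opt2}
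\theta\big(v+\nabla s_i(\underline x)\big)=\theta\sum_{j\in\cN_i^\circ}g_j+C_i(z-x).
\end{equation}
We have $\bar x^+-\underline x=\theta(x-z)/t^+$ and $C_i\ge L_i\theta^2/t^+$. Smoothness and convexity therefore give
\begin{align*}
t^+s_i(\bar x^+)&\le t^+\big[s_i(\underline x)+\langle\nabla s_i(\underline x),\bar x^+-\underline x\rangle\big]+\tfrac{C_i}2\|x-z\|^2\\
&\le t\,s_i(\bar x)+\theta\big[s_i(x^*)+\langle\nabla s_i(\underline x),x-x^*\rangle\big]+\tfrac{C_i}2\|x-z\|^2,\\
t^+r_i(\bar x^+)&\le t\,r_i(\bar x)+\theta\big[r_i(x^*)+\langle v,x-x^*\rangle\big].
\end{align*}
Adding these and using \eqref{opt2}, we obtain
\begin{equation}\label{step}
t^+\phi_i(\bar x^+)-t\phi_i(\bar x)\le\theta\sum_{j\in\cN_i^\circ}\langle g_j-y_{ij},x-x^*\rangle+\frac{C_i}2\big(\|z-x^*\|^2-\|x-x^*\|^2\big).
\end{equation}
The triple removed in Step 4 is a fraction of its reservoir, so the reservoir loses exactly the energy of that triple. Since $y_{ji}=-y_{ij}$, the removed triple and the sent triple have the energies
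\[
\frac{\theta c_{ij}}4\Big\|x-x^*+\frac{g_j-y_{ij}}{c_{ij}}\Big\|^2\quad\text{and}\quad\frac{\theta c_{ij}}4\Big\|x-x^*-\frac{g_j-y_{ij}}{c_{ij}}\Big\|^2 .
\]
Their difference is $\theta\langle g_j-y_{ij},x-x^*\rangle$. Thus Steps 4 and 5 lower $E$ by exactly the right side of \eqref{step}, as required.

At the end, $t_i=T^2$ for all $i$ and $E\ge0$. This gives \eqref{main}.
\end{proof}

Two choices of the parameters are useful. Neither involves the delays.

\begin{corollary}\label{cor}
The second term in \eqref{main} is at most
\begin{align}
&\frac2T\sum_i\sum_{j\in\cN_i^\circ}\tau_{ij}\Big(\gamma_{ij}R^2+\frac{\|y_{ij}\|^2}{\gamma_{ij}}\Big)&&\text{if }\gamma_{ijl}=2^l\gamma_{ij},\label{ca}\\
&\frac1T\Big(2m\gamma R^2+\frac3\gamma\sum_i\sum_{j\in\cN_i^\circ}\tau_{ij}^2\log_2^2(2\tau_{ij})\,\|y_{ij}\|^2\Big)&&\text{if }\gamma_{ijl}=\gamma/l^2.\label{cb}
\end{align}
With the second choice, suppose that the $h_i$, and the $\tau_{ij}$ on the edges of some spanning tree, are bounded independently of $T$. Then
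\[
\Big|\sum_if_i(\bar x_i)-F(x^*)\Big|+\max_{i,j}\|\bar x_i-\bar x_j\|=O(1/T),
\]
whatever happens on the other edges. The agents need not know the tree.
\end{corollary}

\begin{proof}
Over the indices $l\ge1$ with $2^l<2\tau$, we have $\sum2^l<4\tau$, $\sum l^{-2}<2$ and $\sum l^24^l\le\frac{16}3\tau^2\log_2^2(2\tau)$. This gives \eqref{ca} and \eqref{cb}.

Take a KKT pair with $y^*$ supported on the tree. Then $\Gap(y^*)\ge0$. On each tree edge with $\bar x_i\neq\bar x_j$, subtract from $y_{ij}^*$ the unit vector in the direction $\bar x_i-\bar x_j$. The resulting flow $y$ is supported on the tree and satisfies
\[
\Gap(y)=\Gap(y^*)+\sum_{\{i,j\}\in\text{tree}}\|\bar x_i-\bar x_j\| .
\]
By \eqref{cb}, both nonnegative terms on the right are $O(1/T)$. Finally,
\[
\sum_if_i(\bar x_i)-F(x^*)=\Gap(y^*)+\sum_{\{i,j\}\in\text{tree}}\langle y_{ij}^*,\bar x_i-\bar x_j\rangle .\qedhere
\]
\end{proof}

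\begin{remark}
Theorem~\ref{thm3} also covers total asynchrony without physical clocks. Let agent $i$ use the reading $\frac12(u^-+1+\min_{j\in\cN_i}\hat u_{ij})$, truncated at $T$, where $\hat u_{ii}=u^-$ is its previous reading. This is the cautious rule applied to the readings. It gives $h_i\le\frac12$ and $\tau_{ij}\le2$ on every schedule. As in Lemma~\ref{lem2}, all agents reach $T=K/2$ within $K$ rounds. So the error after $K$ rounds is $O(R^2\sum_iL_i/K^2+1/K)$.
\end{remark}

\subsection{Optimality on every network}

Let the edge $\{i,j\}$ have latency $\lambda_{ij}\ge1$ in each direction, and let an activation take time at most $1$. Let $D$ be the shortest-path metric of the latencies, and put
\[
\Sigma=\min_v\sum_iD(i,v).
\]
In a \emph{span algorithm}, each agent starts with the zero vector. It may form linear combinations of the vectors it holds. At any such vector it may evaluate the proximal map of a positive multiple of its function, or the subgradient of least norm. It may send any number of vectors to its neighbors. For the lower bound, computation takes no time.

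The hard instance below is a chain of the kind used in \cite{arjevani,scaman}. It needs two large groups of agents that are far apart. We find them by the ball-growing argument of \cite{awerbuch}.

\begin{lemma}\label{lem5}
There are sets of agents $\cU,\cV$ with $|\cU|=|\cV|$ and $|\cU|\,D(\cU,\cV)\ge\Sigma/(22\log_2n)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the maximum of $\min(|\cU|,|\cV|)\,D(\cU,\cV)$ over nonempty sets. Since the larger set can be shrunk, it suffices to prove $\Sigma\le22\Phi\log_2n$. Let $\rho$ be the least radius of a closed ball with more than $n/4$ agents, and let $v$ be its center.

Arrange the numbers $(D(i,v)-\rho)_+$ as $e_1\ge\dots\ge e_n$. The agents with the $l$ largest values are at distance at least $e_l$ from the ball. Thus $e_l\min(l,n/4)\le\Phi$. Hence $e_l\le\Phi(1/l+4/n)$ and $\sum_le_l\le\Phi(5+\ln n)$.

If $\rho>0$, put $\delta=\rho/(1+\log_2n)$ and repeat the following while agents remain. Pick a remaining agent as a center. Take the least integer $l\ge0$ such that the ball of radius $(l+1)\delta$ contains at most twice as many remaining agents as the ball of radius $l\delta$. Make the remaining agents in the smaller ball a cluster, and delete all agents in the larger ball.

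Each time $2^l\le n$, so $l\delta<\rho$ and the cluster has at most $n/4$ agents. The clusters are more than $\delta$ apart and together contain at least $n/2$ agents. They can therefore be divided into two groups of at least $n/8$ agents each. This gives $\Phi\ge n\delta/8$. In all cases,
\[
\Sigma\le n\rho+\sum_le_l\le\Phi(13+9\log_2n)\le22\Phi\log_2n .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm4}
Let $G,R>0$.
\begin{enumerate}
\item[(a)] Let all $f_i$ be $G$-Lipschitz, let $\|x_i^0-x^*\|\le R$, and let $v$ attain $\Sigma$. Run Algorithm~\ref{alg2} on a shortest-path tree rooted at $v$, with clocks that show elapsed time. Use $\gamma_{ijl}=2^ln_{ij}G/R$, where $n_{ij}$ is the number of agents that the edge $\{i,j\}$ separates from $v$. Then, by time $T+2$,
\[
F(\bar x_v)-F(x^*)\le\frac{2R^2}{T^2}\sum_iL_ih_i^2+\frac{32\,GR\Sigma}T .
\]
\item[(b)] For every $T\ge\max_{i,j}D(i,j)$ there is an instance, in a dimension depending on $T$, with $s_i=0$, $G$-Lipschitz $r_i$ and $\|x^*\|=R$, such that every vector $x$ held at time $T$ in any span algorithm satisfies
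\[
F(x)-F(x^*)\ge\frac{GR\Sigma}{110\,T\log_2n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose the flow on the tree with $y_i\in\partial f_i(\bar x_v)$ for all $i\ne v$. Then $\|y_{ij}\|\le n_{ij}G$. Since $\sum_iy_i=0$,
\[
\Gap(y)=\sum_i\big[f_i(\bar x_i)-\langle y_i,\bar x_i-\bar x_v\rangle\big]-F(x^*)\ge F(\bar x_v)-F(x^*).
\]
Now apply \eqref{ca}. We have $\tau_{ij}\le3+\lambda_{ij}\le4\lambda_{ij}$, and the sum of $\lambda_{ij}n_{ij}$ over the tree edges equals $\Sigma$.

(b) Take $\cU,\cV$ from Lemma~\ref{lem5}, and put $\delta=D(\cU,\cV)$ and $p=\lfloor T/\delta\rfloor+2\le3T/\delta$. For $x=(\xi_1,\dots,\xi_p)$, let
\[
\ell_0(x)=|\xi_1-R/\sqrt p|,\qquad \ell_l(x)=|\xi_{l+1}-\xi_l|\quad(1\le l<p).
\]
Each agent in $\cU$ holds $G/\sqrt{2p}$ times the sum of the even-indexed terms. Each agent in $\cV$ holds the same multiple of the sum of the odd-indexed terms. All other agents hold $0$. The terms of one agent involve disjoint coordinates, so each function is $G$-Lipschitz. The minimizer is $x^*=(R/\sqrt p)(1,\dots,1)$, and $F(x^*)=0$.

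Let $V_l$ be the span of the first $l$ coordinate vectors, and let $T_l$ be the earliest time at which some agent holds a vector outside $V_l$. Only the group that holds $\ell_l$ can produce a vector outside $V_l$ from vectors in $V_l$. For $l\ge1$, it can do so only at a point outside $V_{l-1}$. The first such point in this group must be derived from a message of the other group, sent no earlier than $T_{l-1}$. Hence $T_l\ge T_{l-1}+\delta$, and $T_{p-1}\ge(p-1)\delta>T$.

So $\xi_p=0$ for every vector held at time $T$. By the triangle inequality, $\sum_l\ell_l(x)\ge R/\sqrt p$. Therefore
\[
F(x)\ge\frac{|\cU|GR}{\sqrt2\,p}\ge\frac{|\cU|\,\delta\,GR}{5T},
\]
and Lemma~\ref{lem5} gives the claim.
\end{proof}

\begin{remark}
A method that waits for all edges in each iteration behaves as if every latency were equal to the largest one, $\lambda_{\max}$. Part (b) then applies with $\Sigma\ge(n-1)\lambda_{\max}$. In contrast, \eqref{ca} involves only a weighted sum of the delays, and \eqref{cb} ignores every edge that the flow avoids. The first term in (a) also has the right order for a single smooth function: $N$ gradient evaluations of a span method can leave an error of $3LR^2/(32(N+1)^2)$ \cite[Thm.~2.1.7]{nesterov}.
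\end{remark}

\subsection{Divergence of the earlier algorithm}

We finally show that Theorem~\ref{thm1} is false for the algorithm of \cite{wu}. Take two agents in $\RR^2$, with all mixing weights equal to $\frac12$ and $s_1=s_2=0$. Let $r_1$ and $r_2$ be the indicators of the lines spanned by $b_1=(\cos\epsilon,\sin\epsilon)$ and $b_2=(\cos\epsilon,-\sin\epsilon)$, and let $P_1,P_2$ be the projections onto these lines. The only solution is $0$. With relaxation parameter $\eta$ and any step size, that algorithm reads
\begin{align*}
\text{agent 1:}\quad&x_1^+=x_1+\eta\big(\tfrac12P_1(x_1+\hat x_2-y)-x_1\big),\qquad y^+=y+\tfrac\eta2(x_1-\hat x_2),\\
\text{agent 2:}\quad&x_2^+=x_2+\eta\big(\tfrac12P_2(\hat x_1+x_2+\hat y)-x_2\big).
\end{align*}
Hats denote delayed copies. Each agent reads its own variables without delay.

\begin{proposition}\label{prop}
Let $\eta\in(0,1)$. In each of the following cases there are $\epsilon>0$, a starting point and a periodic pattern of delays in $\{0,1\}$ with the stated property.
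\begin{enumerate}
\item[(a)] If the two agents alternate, the primal iterates are unbounded.
\item[(b)] If the agents are drawn independently and uniformly, the expectations of the primal iterates are unbounded.
\end{enumerate}
\end{proposition}

In case (b), (H1) and (H2) hold and only (H3) fails. With (H3) and small $\eta$, the fundamental inequality of \cite{wu} would keep the second moments bounded.

\begin{proof}
Start with $x_i$ on its line, and write $x_i=\xi_ib_i$ and $y=(\zeta_1,\zeta_2)$. Let $\xi_2^-$ be the value of $\xi_2$ one step earlier. For $\sigma\in\{0,1\}$, put $\hat\xi_2=(1-\sigma)\xi_2+\sigma\xi_2^-$ and consider the step
\begin{equation}\label{lin}
\begin{aligned}
\xi_1^+&=\xi_1+\beta(-\xi_1+\hat\xi_2\cos2\epsilon-\zeta_1\cos\epsilon-\zeta_2\sin\epsilon),&\quad\zeta_1^+&=\zeta_1+\beta(\xi_1-\hat\xi_2)\cos\epsilon,\\
\xi_2^+&=\xi_2+\beta(-\xi_2+\xi_1\cos2\epsilon+\zeta_1\cos\epsilon-\zeta_2\sin\epsilon),&\zeta_2^+&=\zeta_2+\beta(\xi_1+\hat\xi_2)\sin\epsilon .
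\end{aligned}
\end{equation}
In case (a), let agent 1 read with delay $\sigma$ and agent 2 with delay $1$. Then \eqref{lin} with $\beta=\eta/2$ describes two consecutive iterations. In case (b), let agent 1 read with delay $\sigma$ and agent 2 with delay $0$, where $\sigma$ is a deterministic function of $k$. Then the expectations obey \eqref{lin} with $\beta=\eta/4$. In both cases $0<\beta<\frac12$.

We use three fast coordinates $(\xi_1-\xi_2,\ \zeta_1,\ \xi_2-\xi_2^-)$ and two slow coordinates $(\xi,\zeta_2)$, where $\xi=(\xi_1+\xi_2+\sigma\beta\xi_2^-)/(2+\sigma\beta)$. As $\epsilon\to0$, the matrix of \eqref{lin} in these coordinates is
\[
\begin{bmatrix}H_\sigma+O(\epsilon)&O(\epsilon)\\O(\epsilon)&I+\epsilon J_\sigma+O(\epsilon^2)\end{bmatrix},\qquad
H_\sigma=\begin{bmatrix}1-2\beta&-2\beta&-\sigma\beta\\ \beta&1&\sigma\beta\\ \beta&\beta&0\end{bmatrix},\qquad
J_\sigma=2\beta\begin{bmatrix}0&\frac{-1}{2+\sigma\beta}\\1&0\end{bmatrix}.
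\]
The characteristic polynomial of $H_\sigma$ is $\lambda[(\lambda-1+\beta)^2+\beta^2]+\sigma\beta^3$. The two roots $1-\beta\pm\mathrm i\beta$ of the bracket have modulus at most $1-\beta(1-\beta)$ and are $2\beta$ apart. For $|\lambda|\ge1$, the bracket therefore has modulus at least $\beta^2(1-\beta)>\beta^3$. So $H_\sigma$ has spectral radius less than $1$.

In particular, $H_\sigma-I$ is invertible. A change of basis of the form $I+O(\epsilon)$ then removes the off-diagonal blocks and changes the diagonal blocks by $O(\epsilon^2)$. Hence, for $t>0$, the $\lfloor t/\epsilon\rfloor$th power of the matrix tends to $\operatorname{diag}(0,e^{tJ_\sigma})$.

The plane on which the fast coordinates vanish, and the coordinates $(\xi,\zeta_2)$ on it, are the same for both values of $\sigma$. On this plane, $e^{tJ_\sigma}$ rotates along the ellipses $(2+\sigma\beta)\xi^2+\zeta_2^2=\text{const}$. A quarter turn with $\sigma=0$, followed by a quarter turn with $\sigma=1$, acts as
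\[
(0,1)\ \mapsto\ (-1/\sqrt2,\,0)\ \mapsto\ \big(0,\,-\sqrt{1+\beta/2}\,\big).
\]
Let the delay pattern repeat these two phases. As $\epsilon\to0$, the matrix of one period tends to a matrix with the eigenvalue $-\sqrt{1+\beta/2}$. For small $\epsilon$, its spectral radius thus exceeds $1$, and some real starting point has an unbounded orbit. The first phase does not use $\xi_2^-$, so this starting point is admissible. If $\xi_1$ and $\xi_2$ were bounded, their equations in \eqref{lin} would bound $\zeta_1$ and $\zeta_2$. Hence the primal part is unbounded.
\end{proof}

\section{Conclusions}

Convex composite consensus problems can be solved exactly under total asynchrony, without waiting and with fixed local step sizes. The reason is that a delayed value is used only in proportion to a weight that travels with it. The energy then decreases on every schedule, so no probabilistic hypothesis is needed. The same mechanism gives an accelerated method whose error depends on the individual delays.

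Some questions remain open. Under unbounded delays we reduce the weights while a neighbor is silent, and our guarantee under permanent link failures concerns averaged iterates with a fixed horizon. We do not have one rule that covers both situations. The bounds in Theorem~\ref{thm4} differ by a factor $O(\log n)$, and on graphs with cycles the upper bound uses the latencies to choose a tree. The paper is theoretical, and the algorithms have not been tested numerically.

\begin{thebibliography}{99}\footnotesize
\bibitem{wu} T. Wu, K. Yuan, Q. Ling, W. Yin, and A. H. Sayed, ``Decentralized consensus optimization with asynchrony and delays,'' \emph{IEEE Trans. Signal Inf. Process. Netw.}, vol. 4, 2018. arXiv:1612.00150.
\bibitem{pgextra} W. Shi, Q. Ling, G. Wu, and W. Yin, ``A proximal gradient algorithm for decentralized composite optimization,'' \emph{IEEE Trans. Signal Process.}, vol. 63, 2015.
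\bibitem{bastianello} N. Bastianello, R. Carli, L. Schenato, and M. Todescato, ``Asynchronous distributed optimization over lossy networks via relaxed ADMM: Stability and linear convergence,'' \emph{IEEE Trans. Autom. Control}, vol. 66, 2021.
\bibitem{awerbuch} B. Awerbuch, ``Complexity of network synchronization,'' \emph{J. ACM}, vol. 32, 1985.
\bibitem{arock} Z. Peng, Y. Xu, M. Yan, and W. Yin, ``ARock: An algorithmic framework for asynchronous parallel coordinate updates,'' \emph{SIAM J. Sci. Comput.}, vol. 38, 2016.
\bibitem{hannah} R. Hannah and W. Yin, ``On unbounded delays in asynchronous parallel fixed-point algorithms,'' \emph{J. Sci. Comput.}, vol. 76, 2018.
\bibitem{zhang} X. Zhang, H. Cheng, G. Chen, H. Li, L. Ran, J. Hu, and T. Huang, ``Optimal decentralized dynamic energy management over asynchronous peer-to-peer transactive networks via operator splitting,'' arXiv:2604.13404, 2026.
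\bibitem{tian} Y. Tian, Y. Sun, and G. Scutari, ``Asynchronous decentralized successive convex approximation,'' arXiv:1909.10144, 2019.
\bibitem{latafat} P. Latafat and P. Patrinos, ``Primal-dual algorithms for multi-agent structured optimization over message-passing architectures with bounded communication delays,'' arXiv:1809.07199, 2018.
\bibitem{combettes} P. L. Combettes and J. Eckstein, ``Asynchronous block-iterative primal-dual decomposition methods for monotone inclusions,'' \emph{Math. Program.}, vol. 168, 2018.
\bibitem{mishchenko} K. Mishchenko, F. Iutzeler, and J. Malick, ``A distributed flexible delay-tolerant proximal gradient algorithm,'' \emph{SIAM J. Optim.}, vol. 30, 2020.
\bibitem{xwu} X. Wu, C. Liu, S. Magn\'usson, and M. Johansson, ``Asynchronous distributed optimization with delay-free parameters,'' arXiv:2312.06508, 2023.
\bibitem{even} M. Even, H. Hendrikx, and L. Massouli\'e, ``Asynchronous speedup in decentralized optimization,'' arXiv:2106.03585, 2021.
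\bibitem{tyurin} A. Tyurin and P. Richt\'arik, ``On the optimal time complexities in decentralized stochastic asynchronous optimization,'' arXiv:2405.16218, 2024.
\bibitem{anderson} R. J. Anderson and M. W. Spong, ``Bilateral control of teleoperators with time delay,'' \emph{IEEE Trans. Autom. Control}, vol. 34, 1989.
\bibitem{berestesky} P. Berestesky, N. Chopra, and M. W. Spong, ``Discrete time passivity in bilateral teleoperation over the Internet,'' in \emph{Proc. IEEE ICRA}, 2004.
\bibitem{hatanaka} T. Hatanaka, N. Chopra, T. Ishizaki, and N. Li, ``Passivity-based distributed optimization with communication delays using PI consensus algorithm,'' arXiv:1609.04666, 2016.
\bibitem{kempe} D. Kempe, A. Dobra, and J. Gehrke, ``Gossip-based computation of aggregate information,'' in \emph{Proc. IEEE FOCS}, 2003.
\bibitem{hadjicostis} C. N. Hadjicostis, N. H. Vaidya, and A. D. Dom\'inguez-Garc\'ia, ``Robust distributed average consensus via exchange of running sums,'' \emph{IEEE Trans. Autom. Control}, vol. 61, 2016.
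\bibitem{adaptive} X. Wu, S. Magn\'usson, H. R. Feyzmahdavian, and M. Johansson, ``Delay-adaptive step-sizes for asynchronous learning,'' arXiv:2202.08550, 2022.
\bibitem{lamport} L. Lamport, ``Time, clocks, and the ordering of events in a distributed system,'' \emph{Commun. ACM}, vol. 21, 1978.
\bibitem{ouyang} Y. Ouyang, Y. Chen, G. Lan, and E. Pasiliao, ``An accelerated linearized alternating direction method of multipliers,'' \emph{SIAM J. Imaging Sci.}, vol. 8, 2015.
\bibitem{bertsekas} D. P. Bertsekas and J. N. Tsitsiklis, \emph{Parallel and Distributed Computation: Numerical Methods}. Prentice Hall, 1989.
\bibitem{rockafellar} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}. Springer, 1998.
\bibitem{robinson} S. M. Robinson, ``Some continuity properties of polyhedral multifunctions,'' \emph{Math. Program. Study}, vol. 14, 1981.
\bibitem{arjevani} Y. Arjevani and O. Shamir, ``Communication complexity of distributed convex learning and optimization,'' in \emph{Proc. NeurIPS}, 2015.
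\bibitem{scaman} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massouli\'e, ``Optimal algorithms for non-smooth distributed optimization in networks,'' in \emph{Proc. NeurIPS}, 2018.
\bibitem{nesterov} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\end{thebibliography}

\end{document}
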